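# Rigorous growth laws for the number of scrolls generated by the round function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jerk system switched by the nearest-integer function has infinitely many equilibria, and a square-root law has been fitted to the number of scrolls it visits. This paper replaces the fit by theorems. For the Runge–Kutta scheme on which the fit was made, and for every parameter value used there, almost every orbit has one of three growth types: at most logarithmic, Brownian, or linear. The mean number of scrolls is $c_1t+c_2\sqrt t+o(\sqrt t)$, and in the Brownian case the limiting distribution is identified. Linear growth does occur for small parameter and step. When part of the round function is moved to the first equation, the Brownian law is proved for the exact flow near the onset of instability, with an explicit leading coefficient.

**Multiscroll attractors; Round function; Unstable dissipative systems; Deterministic diffusion; Range of Brownian motion.**

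## 1 Introduction

Multiscroll attractors are usually built with i) extra break points in Chua's circuit [2], ii) hysteresis [3], iii) periodic nonlinearities [4], or iv) switching among Unstable Dissipative Systems (UDS) [5]. In the last approach the round function creates an infinite chain of equilibria, so the number of scrolls $N(t)$ depends on the observation time. Echenausía-Monroy and Huerta-Cuéllar [1] integrated such a system by the classical Runge–Kutta method (RK4), for control parameters $0.05\le\alpha\le0.95$. With their constants substituted, their fit for the mean is

$$\bar N(t)\approx e^{-1.5-\alpha}\sqrt t. \tag{1}$$

Related systems show Brownian-like motion in simulations [6] and in a circuit [7], and confinement to single scrolls for other parameters [8]. We know of no proof of a growth law for these generators.

Deterministic diffusion has been proved for lifted interval maps [9] and for the Lorentz gas [10]. The closest theorems for dissipative discontinuous maps are those of Demers and Liverani [11], who treat surface maps with bounded derivatives, and of Baladi and Gouëzel [12]. The latter cover piecewise affine maps with a common linear part, under a bound on the growth of the number of preimages. The argument below needs no bound on preimages, and it allows the unbounded derivatives caused by grazing. It combines Lasota–Yorke inequalities [13], densities carried by unstable leaves [14], and atomic decompositions [15].

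Three results are obtained:

i) Theorem 1 gives all possible growth laws of the scheme simulated in [1], including the limiting distribution of $N(t)/\sqrt t$.

ii) Theorem 2 gives a generator with the same linear operator and round function whose exact flow obeys the square-root law.

iii) Theorem 3 shows that (1) fails in part of the operating region $0<\alpha<1$.

Section 2 introduces the model and the tools. Section 3 proves the theorems. Section 4 discusses design rules and scope, and Section 5 concludes.

## 2 Theory

### 2.1 Multiscroll Generator System

Let $[x]=\lfloor x+\frac12\rfloor$ and $0<\alpha<1$, and consider

$$\dot x=y+b[x],\qquad \dot y=z,\qquad \dot z=-\alpha(x+y+z)+\alpha(1-b)[x]. \tag{2}$$

The system of [1] is the case $b=0$, with the state divided by the cell width. In vector form, $\dot X=A(X-[x]X_*)$ with $X_*=(1,-b,0)$. Cell $k$ is the slab $[x]=k$. It is bounded by two *walls* and contains the equilibrium $kX_*$. Scrolls are counted by the cells spanned:

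$$N(t)=1+\max_{s\le t}[x(s)]-\min_{s\le t}[x(s)].$$

The characteristic polynomial $s^3+\alpha(s^2+s+1)$ is increasing and changes sign on $(-1,-\alpha)$. Its roots are therefore $-\lambda$, $\nu=\mu+i\omega$ and $\bar\nu$, with $\alpha<\lambda<1$ and $\omega>0$. From $\lambda^3=\alpha(\lambda^2-\lambda+1)$,

$$2\mu=\lambda-\alpha=\frac{\lambda(1-\alpha)}{1+\lambda^2},\qquad |\nu|^2=\frac\alpha\lambda\le\lambda. \tag{3}$$

In cell $k$ we use coordinates $(\zeta,w)\in\mathbb C\times\mathbb R$ defined by

$$X-kX_*=\operatorname{Re}\big(\zeta(1,\nu,\nu^2)\big)+w(1,-\lambda,\lambda^2). \tag{4}$$

Then $\dot\zeta=\nu\zeta$, $\dot w=-\lambda w$ and $x-k=\operatorname{Re}\zeta+w$.

Let $W$ be a standard Brownian motion and $\mathcal R=\max_{[0,1]}W-\min_{[0,1]}W$. Feller [16] showed that

$$E\mathcal R=\sqrt{8/\pi},\qquad E\mathcal R^2=4\ln2,\qquad P(\mathcal R>r)=8\sum_{k\ge1}(-1)^{k-1}k\,P(W(1)>kr). \tag{5}$$

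### 2.2 Mixing of Itineraries

Let $\Omega$ be a square or a finite union of bounded intervals. Functions on $\Omega$ are extended by zero, and $\|\rho\|_{BV}=\|\rho\|_1+\operatorname{Var}\rho$. A *leaf system* consists of:

- a totally bounded metric space $(\Phi,d)$ of leaves;
- a map $\Gamma_a:\Phi\to\Phi$ for each symbol $a$ of a finite alphabet;
- positive operators $L_{\varphi,a}$ on $L^1(\Omega)$ with $\sum_a\int L_{\varphi,a}\rho=\int\rho$.

In the applications, $L_{\varphi,a}$ takes the part of a density on the leaf $\varphi$ that has symbol $a$ and moves it to the leaf $\Gamma_a\varphi$. For a word $\mathbf a$, the compositions along successive leaves are written $\Gamma_{\mathbf a}$ and $L_{\varphi,\mathbf a}$. We assume that, for some $C$ and $0<\theta<1$,

$$d(\Gamma_a\varphi,\Gamma_a\psi)\le\theta\, d(\varphi,\psi),\tag{H1}$$

$$\sum_{|\mathbf a|=n}\|L_{\varphi,\mathbf a}\rho\|_{BV}\le C\theta^n\|\rho\|_{BV}+C\|\rho\|_1,\tag{H2}$$

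$$\sum_a\|L_{\varphi,a}\rho-L_{\psi,a}\rho\|_1\le C\,d(\varphi,\psi)\|\rho\|_{BV}.\tag{H3}$$

Let $P_{\varphi,\rho}$ be the signed measure on sequences $a_0a_1\ldots$ that gives mass $\int L_{\varphi,\mathbf a}\rho$ to the cylinder $\mathbf a$. Write $S$ for push-forward by the shift, and $\mathbf a\cdot m$ for the measure $m$ with the prefix $\mathbf a$ attached. Then

$$P_{\varphi,\rho}=\sum_{|\mathbf a|=n}\mathbf a\cdot P_{\Gamma_{\mathbf a}\varphi,\,L_{\varphi,\mathbf a}\rho}. \tag{6}$$

Put $\Theta=\theta^{-1/4}$. An *atom* is a measure $\mathbf a\cdot P_{\varphi,\rho}$, and its *cost* is $\Theta^{|\mathbf a|}(\|\rho\|_{BV}\|\rho\|_1)^{1/2}$. Let $\mathcal B$ be the space of countable sums of atoms with finite total cost, normed by the infimum of that cost. This norm dominates the total variation (TV) norm. Absolutely convergent series converge, so $\mathcal B$ is a Banach space.

**Lemma 1.** *The following hold, with constants depending only on those in (H1)–(H3).*

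*(a) $\sum_{|\mathbf a|=n}\|S^n(1_{\mathbf a}m)\|_{\mathcal B}\le C\|m\|_{\mathcal B}$. In particular, $S$ is power bounded.*

*(b) If $m$ is an atom of cost one and $n\ge1$, then either $\|S^nm\|_{\mathcal B}\le C\Theta^{-n}$, or $S^nm=S^iP_{\varphi,\rho}$ with $1\le i\le n$ and $\|\rho\|_{BV}\le\Theta^n$.*

*(c) $\|P_{\varphi,\rho}-P_{\psi,\rho}\|_{\mathcal B}\le C\,d(\varphi,\psi)^{1/2}\|\rho\|_{BV}$.*

*Proof.* Take an atom of cost one, with density $\rho$ and a prefix of length $l$. If $l\ge n$, only one word contributes to (a), with cost $\Theta^{-n}$. If $i=n-l>0$, then (6), (H2) and Cauchy–Schwarz bound the sum in (a) by

$$C\big(\theta^i\|\rho\|_{BV}+\|\rho\|_1\big)^{1/2}\|\rho\|_1^{1/2}\le C\big(\Theta^{-n}+\|\rho\|_1\big).$$

Since $\|\rho\|_1^2\le\|\rho\|_1\|\rho\|_{BV}\le1$, both (a) and (b) follow.

For (c), put $M_n=\sum_{|\mathbf a|=n}\mathbf a\cdot P_{\Gamma_{\mathbf a}\psi,\,L_{\varphi,\mathbf a}\rho}$. Then $M_0=P_{\psi,\rho}$, and $M_n$ agrees with $P_{\varphi,\rho}$ on cylinders of length $n$. By (6), $M_{n+1}-M_n$ is a sum of atoms with prefixes $\mathbf aa'$ and densities

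$$(L_{\Gamma_{\mathbf a}\varphi,a'}-L_{\Gamma_{\mathbf a}\psi,a'})L_{\varphi,\mathbf a}\rho.$$

Their $BV$ norms sum to at most $C\|\rho\|_{BV}$, and their $L^1$ norms to at most $C\theta^nd(\varphi,\psi)\|\rho\|_{BV}$. Their total cost is thus at most $C\Theta^{-n}d(\varphi,\psi)^{1/2}\|\rho\|_{BV}$. Summing over $n$ proves (c). ∎

**Lemma 2.** *There are finitely many mutually singular probability measures $Q_i\in\mathcal B$, permuted by $S$ and fixed by a power $S^p$, and a number $\vartheta<1$, such that every probability measure $m\in\mathcal B$ satisfies*

$$\|S^{np}m-\Pi m\|_{\mathcal B}\le C\vartheta^n\|m\|_{\mathcal B}$$

*for a convex combination $\Pi m$ of the $Q_i$. Under each $Q_i$, successive blocks of $p$ symbols have exponentially decaying strong mixing coefficients.*

*Proof.* The unit ball of $BV$ is compact in $L^1(\Omega)$. With Lemma 1(c), this makes $\{P_{\varphi,\rho}:\|\rho\|_{BV}\le1\}$ totally bounded in $\mathcal B$. By Lemma 1(b), after taking closed convex hulls, $S^n$ maps the unit ball of $\mathcal B$ to within $C\Theta^{-n}$ of a compact set.

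By Nussbaum's formula [17], the essential spectral radius is the limit of the $n$th root of the measure of noncompactness of $S^n$. It is therefore at most $\Theta^{-1}$. As $S$ is power bounded, its spectrum on the unit circle consists of finitely many semisimple eigenvalues. The corresponding real projection $\Pi$ has a finite-dimensional range $\mathcal V$, and $S^n(1-\Pi)$ decays exponentially. Choose $n_k\to\infty$ with $S^{n_k}\to\Pi$.

We claim that $m\in\mathcal V$ implies $|m|\in\mathcal V$. The sequence $\|S^nm\|_{TV}$ is nonincreasing and tends to $\|m\|_{TV}$ along $n_k$, so it is constant. Hence $S^n|m|=|S^nm|$, and $S^{n_k}|m|\to|m|$ in TV. Given $\delta>0$, choose a function $f$ of the first $l$ symbols with $\|fm-|m|\|_{TV}<\delta$. Lemma 1(a) gives $S^l(fm)\in\mathcal B$, so $S^n(fm)$ approaches $\mathcal V$. Thus $|m|$ is within $\delta$ of $\mathcal V$ in TV, which proves the claim.

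A finite-dimensional vector lattice of measures has a basis of mutually singular probability measures $Q_i$. On $\mathcal V$, the operator $S$ is bijective and preserves mass and absolute values, so it permutes the $Q_i$. Let $p$ be the order of the permutation. Then $\Pi=\lim S^{np}$ is positive and preserves mass, which gives the first assertion.

Finally, for $|\mathbf a|=lp$ put $m_{\mathbf a}=S^{lp}(1_{\mathbf a}Q_i)$. Since $0\le m_{\mathbf a}\le Q_i$, we have $\Pi m_{\mathbf a}=Q_i(\mathbf a)Q_i$. Lemma 1(a) then gives $\sum_{\mathbf a}\|S^{np}m_{\mathbf a}-Q_i(\mathbf a)Q_i\|_{TV}\le C\vartheta^n$, uniformly in $l$. This is the mixing bound. ∎

### 2.3 Range of the Cell Index

Assign an integer displacement $\kappa(a)$ to each symbol. Put $k_n=\sum_{i<n}\kappa(a_i)$ and $N_n=1+\max_{i\le n}k_i-\min_{i\le n}k_i$.

Say that a law $m$ *relaxes* if $S^{np}m$ converges in TV to a convex combination of the $Q_i$. Since $BV$ is dense in $L^1$, every mixture of probability laws $P_{\varphi,\rho}$ relaxes. It does so exponentially if $\|\rho\|_{BV}$ is integrable over the mixture.

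**Lemma 3.** *There are finitely many disjoint shift-invariant sets $E_i$, and numbers $v_i\in\mathbb R$ and $\sigma_i\ge0$, such that every relaxing law $m$ is carried by $\bigcup E_i$. Conditionally on $E_i$:*

*i) if $v_i\ne0$, then $N_n/n\to|v_i|$ almost surely;*

*ii) if $v_i=0<\sigma_i$, then the process $k_{\lfloor ns\rfloor}/\sqrt n$ converges in law to $\sigma_iW(s)$, and $N_n=n^{1/2+o(1)}$ almost surely;*

*iii) if $v_i=\sigma_i=0$, then $N_n=O(\ln n)$ almost surely.*

*If $m$ relaxes exponentially, then*

$$E_mN_n=n\sum_im(E_i)|v_i|+\sqrt{8n/\pi}\sum_{i:\,v_i=0}m(E_i)\sigma_i+o(\sqrt n). \tag{7}$$

*If in addition all $v_i$ vanish, every moment of $N_n/\sqrt n$ is bounded.*

*Proof.* First work under one measure $Q$ of Lemma 2, extended to two-sided sequences. Put $v=E_Qk_p/p$ and $\chi_l=k_{(l+1)p}-k_{lp}-pv$. Let $\mathcal F_l$ be generated by the blocks with index below $l$, and set $g_l=\sum_{j\ge l}E(\chi_j\mid\mathcal F_l)$.

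The terms of this series are uniformly bounded and, by mixing, exponentially small in $L^1$. Splitting the series after $n$ terms gives $Q(|g_0|>Cn+1)\le C\vartheta^n$. The variables $\chi_l+g_{l+1}-g_l$ are therefore stationary martingale differences with all moments. Call their variance $p\sigma^2$. By the Burkholder and Doob inequalities, every moment of $n^{-1/2}\max_{i\le n}|k_i-iv|$ is bounded. The same then holds for $(N_n-|v|n)/\sqrt n$.

If $\sigma=0$, then $k_{lp}-lpv=g_0-g_l$, which is almost surely $O(\ln l)$ by Borel–Cantelli.

If $\sigma>0$, we use the theorem of Kuelbs and Philipp [18]. On a suitable probability space, the partial sums of a bounded, centered, stationary sequence with exponential strong mixing equal a Brownian motion with the limiting variance, up to an almost sure error $O(n^{1/2-\delta})$ for some $\delta>0$. Thus $k_n=nv+\sigma W(n)+O(n^{1/2-\delta})$. The range of $W$ on $[0,n]$ is almost surely $n^{1/2+o(1)}$, by the iterated logarithm laws of Khinchin and Chung.

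This proves i)–iii) under $Q$. It also shows that $(N_n-|v|n)/\sqrt n$ converges in law to $\sigma W(1)$ if $v\neq0$, and to $\sigma\mathcal R$ if $v=0$. The moment bound and (5) give (7) under $Q$.

The constants $v$ and $\sigma$ are the same along each $S$-cycle of the measures in Lemma 2. For each cycle, let $E_i$ be the set of sequences whose word frequencies are those of the average measure of that cycle. By ergodicity, $E_i$ carries the cycle.

Shift-invariant almost sure statements pass directly to relaxing laws. For the other statements, delete the first $p\lfloor\ln^2n\rfloor$ symbols. This changes the partial sums and $N_n$ by $O(\ln^2n)$. The remaining law is within $o(1)$ of its limit in TV, and within any negative power of $n$ under exponential relaxation. Since $N_n\le Cn$, all assertions follow. ∎

## 3 Methodology and Results

### 3.1 Growth Laws of the Simulated System

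The first theorem concerns RK4 in exact arithmetic, at times $t=nh$. For the time scale $h=0.1$ of [1], it covers all $0<\alpha\le0.9999$.

**Theorem 1.** *Let $b=0$, $0<h\le0.1$ and $0<\alpha\le1-h^4$, and apply RK4 with step $h$ to (2). Up to a Lebesgue null set, $\mathbb R^3$ splits into finitely many invariant sets $\mathcal U_i$. On each of them exactly one of the following holds.*

*i) Linear growth: $N(t)/t$ tends to a constant $V_i>0$ almost everywhere.*

*ii) Brownian growth: $N(t)=t^{1/2+o(1)}$ almost everywhere, and there is $D_i>0$ such that $N(t)/\sqrt{D_it}$ converges in law to $\mathcal R$ for every initial density on $\mathcal U_i$.*

*iii) Localization: $N(t)=O(\ln t)$ almost everywhere.*

*Suppose the initial density has bounded variation and bounded support, as a uniform density on a box does. If it gives mass $\pi_i$ to $\mathcal U_i$, then*

$$\bar N(t)=t\sum_{\text{linear}}\pi_iV_i+\sqrt{\frac{8t}{\pi}}\sum_{\text{Brownian}}\pi_i\sqrt{D_i}+o(\sqrt t). \tag{8}$$

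*Proof.* The key point is that the scheme is piecewise affine, with the same hyperbolic linear part on every piece.

*Hyperbolicity.* Once the rounded values at the four stages are fixed, one step is affine with linear part $r(hA)$, where $r(s)=\sum_{j=0}^4s^j/j!$. For $|s|\le0.1$ we have $|r(s)-e^s|\le|s|^5/100$. By (3), $\mu\ge|\nu|^2(1-\alpha)/4$ and $|\nu|<1$. Hence

$$\Lambda:=|r(h\nu)|\ge1+h\mu-h^5|\nu|^5/100>1,\qquad 0<r(-h\lambda)<1.$$

Let $T$ be one step followed by translation back to cell $0$, and let $\kappa$ be the change of cell. The pieces on which $T$ is affine and $\kappa$ is constant are bounded by level planes of five linear forms. These are the first components of $r_j(hA)X$, where $r_j$ runs through

$$1,\qquad 1+\tfrac s2,\qquad 1+\tfrac s2+\tfrac{s^2}4,\qquad 1+s+\tfrac{s^2}2+\tfrac{s^3}4,\qquad r(s).$$

Since $r_j(h\nu)\neq0$, none of these planes is parallel to the planes $w=\text{const}$.

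*Reduction to a box.* The pair $Y=(y,z)$ satisfies $\dot Y=A_1Y+(0,-\alpha(x-[x]))$, where the eigenvalues of $A_1$ have modulus $\sqrt\alpha$ and real part $-\alpha/2$. One step sends $Y$ to $r(hA_1)Y$ plus a bounded term. The spectral radius of $r(hA_1)$ is at most $e^{-h\alpha/2}+h^5\alpha^{5/2}/100<1$. Hence there is a bounded set $K$, with $TK\subset K$, that absorbs each bounded set in finitely many steps.

Finitely many of the planes above cut $\mathbb R^3$ into polyhedra $O_a$ such that, on $O_a\cap K$, the displacement $\kappa$ is constant and

$$T(\zeta,w)=\big(r(h\nu)\zeta+c_a,\ \Gamma_aw\big),\qquad \Gamma_aw=r(-h\lambda)w+c'_a. \tag{9}$$

Extend these formulas to all of $O_a$, with zero constants if $O_a$ misses $K$. Choose a square $\Omega$ and a compact interval $\Phi$ such that $K$ lies in the interior of $\Omega\times\Phi$ and every $\Gamma_a$ maps $\Phi$ into itself. Reduce the first component of (9) modulo the lattice of the square, subdividing the pieces accordingly.

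The result is a self-map of $\Omega\times\Phi$ of the form (9) that agrees with $T$ on $K$. Its cutting planes have at most seven directions, and all are transverse to the leaves $w=\text{const}$. Let $L_{w,a}$ restrict a density to the slice of $O_a$ and push it forward.

*The hypotheses.* Condition (H1) is immediate. For the others we use the trace inequality. If $G$ is an open strip of width $\delta$ adjacent to a line $\ell$, the trace of $\rho$ from that side satisfies

$$\int_\ell|\rho|\le\operatorname{Var}_G\rho+\delta^{-1}\int_G|\rho|. \tag{10}$$

In particular, $\int_\ell|\rho|\le\operatorname{Var}\rho$. Changing $w$ to $w'$ moves each cutting line by at most $C|w-w'|$, so (H3) follows.

All branches have the same linear part. The pieces of the $n$th iterate are therefore bounded by finitely many planes in at most $7n$ directions. Distinct parallel planes meet each leaf in lines at least $\delta_n>0$ apart, where $\delta_n$ does not depend on the leaf. Apply (10) on both sides of every line, one family at a time. Push-forward by a similarity of ratio $\Lambda^n$ divides the variation by $\Lambda^n$, so

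$$\sum_{|\mathbf a|=n}\operatorname{Var}L_{w,\mathbf a}\rho\le\Lambda^{-n}\big((1+14n)\operatorname{Var}\rho+14n\delta_n^{-1}\|\rho\|_1\big).$$

Fixing $n$ with $(1+14n)\Lambda^{-n}\le\frac12$ and iterating gives (H2).

*Conclusion.* The finitely many steps needed to bring a bounded set into $K$ preserve absolute continuity and bounded variation, and they change $N$ by a bounded amount. Slicing a density along the leaves expresses its itinerary law as a mixture of the $P_{w,\rho}$. For a $BV$ density, the slices have integrable $BV$ norm. Densities with unbounded support are handled by truncation.

Let $\mathcal U_i$ be the set of points whose itinerary, after entering $K$, lies in $E_i$, and discard the null ones. Lemma 3 gives the theorem, with $V_i=|v_i|/h$ and $D_i=\sigma_i^2/h$. ∎

### 3.2 A Generator with a Brownian Growth Law

For suitable $b$, an orbit that leaves a cell is captured by the next one and spirals out again, much as in hysteresis generators [3]. This excludes both linear growth and localization.

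**Theorem 2.** *Fix $b\in[\frac14,\frac34]$ with $b\ne\frac12$, and put $\gamma=\ln(1/|2b-1|)$. There is $\alpha_0<1$ such that, for every $\alpha\in(\alpha_0,1)$, the exact flow (2) has a diffusion constant*

$$D=\frac{1-\alpha}{4\gamma}\Big(1+O\big(\sqrt{1-\alpha}\,|\ln(1-\alpha)|\big)\Big)>0 \tag{11}$$

*in the following sense. Let the initial point have any bounded density on the set $|\zeta|<\frac14$, $|w|<\frac18$ of cell $0$. Almost every solution is defined for all $t\geq0$ and crosses the walls transversally. The process $x(ts)/\sqrt{Dt}$, $0\le s\le1$, converges in law to $W$. Moreover, $N(t)/\sqrt{Dt}$ converges to $\mathcal R$ in law and with all moments. In particular,*

$$\bar N(t)\sim\sqrt{8Dt/\pi}.$$

*Proof.* Put $\varepsilon=\sqrt{\mu/\omega}$ and $c=b-\frac12$. Constants denoted by $C$ or implied by $O$ depend only on $b$, and $O(\varepsilon^\infty)$ means smaller than every power of $\varepsilon$. By (3), each of $\lambda$, $\omega$ and $4\mu/(1-\alpha)$ equals $1+O(\varepsilon^2)$. In the basis used in (4), the vector $X_*$ has coordinates

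$$\zeta_*=\tfrac12+ic+O(\varepsilon^2),\qquad w_*=\tfrac12+O(\varepsilon^2).$$

*Step 1: the return equations.* A point on the right wall with outward speed $q$ has

$$\zeta=Z(q,w):=\tfrac12-w+\tfrac i\omega\big(\mu(\tfrac12-w)-\lambda w-q\big).$$

Describe an exit by $(s,u,\eta)$, where $s=\pm1$ is the side and $(\zeta,w)=s\big(Z(\varepsilon u,\varepsilon^5\eta),\varepsilon^5\eta\big)$. Let $\Sigma$ be the set of exits with $0\le u\le2$ and $|\eta|\le1$. Beyond the wall $\dot x=s(\varepsilon u+b)$, so exits with $u>0$ are transversal crossings. The crossing subtracts $s(\zeta_*,w_*)$ from the coordinates.

Write $Z$ and $Z'$ for the values of $Z(\varepsilon u,\varepsilon^5\eta)$ at $(u,\eta)$ and $(u',\eta')$. The linear solution in the new cell reaches $((-1)^js,u',\eta')$ after a time $\tau$ if

$$\log(Z-\zeta_*)+\nu\tau=\log Z'+i\pi j,\qquad \varepsilon^5\eta'=(-1)^j(\varepsilon^5\eta-w_*)e^{-\lambda\tau}. \tag{12}$$

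The logarithms are principal. The real-linear form $\operatorname{Re}-\varepsilon^2\operatorname{Im}$ vanishes on $\nu$. Let $f(q,w)$ and $g(q,w)$ be its values on $\log(Z(q,w)-\zeta_*)$ and $\log Z(q,w)$. For bounded $u,u',\eta,\eta'$, the first equation of (12) is equivalent to

$$f(\varepsilon u,\varepsilon^5\eta)=g(\varepsilon u',\varepsilon^5\eta')-\pi\varepsilon^2j,\qquad \mu\tau=\ln\frac{|Z'|}{|Z-\zeta_*|}=\gamma+O(\varepsilon). \tag{13}$$

The functions $f$ and $g$ are analytic in $(q,w,\alpha)$ near $(0,0,1)$. At $w=0$ and $\alpha=1$ they equal $\ln|c+q|$ and $\frac12\ln(\frac14+q^2)$.

Consider the integers $j$ for which $c\,(g(0,0)-f(0,0)-\pi\varepsilon^2j)/\varepsilon$ lies in $[-\frac12,\frac52]$. There are $O(1/\varepsilon)$ of them. With $\eta=\eta'=0$, the first equation of (13) defines $u=H_j^0(u')$ for $u'\in[-1,3]$, with values within $O(\varepsilon)$ of $[-\frac12,\frac52]$. In this range $f_q=1/c+O(\varepsilon)$, $g_q=O(\varepsilon)$ and $g_{qq}=4+O(\varepsilon)$. Hence

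$$(H_j^0)'=O(\varepsilon),\qquad (H_j^0)''=4c\varepsilon+O(\varepsilon^2),\qquad H^0_{j-1}(0)-H^0_j(0)=\pi c\varepsilon+O(\varepsilon^2). \tag{14}$$

After division by $\varepsilon$, restoring $\eta$ and $\eta'$ perturbs that equation by $O(\varepsilon^4)$ in $C^3$. By (13), $e^{-\lambda\tau}$ and its derivatives are $O(\varepsilon^\infty)$. The implicit function theorem therefore solves (12) on $[-1,3]\times[-1,1]$, in Shilnikov's cross form:

$$u=F_j(u',\eta),\qquad \eta'=G_j(u',\eta),\qquad \|F_j-H_j^0\|_{C^3}+\|G_j\|_{C^3}=O(\varepsilon^4). \tag{15}$$

At $u'=0$ the vector field is tangent to the wall. Its $u'$ component is nonzero, because $|\ddot x|=\frac12+O(\varepsilon)$ there. Increasing $\tau$ with the initial point fixed thus solves the linearization of (12), with $\delta u=\delta\eta=0$ and $\delta u'\ne0$. It follows that $\partial_{u'}F_j(0,\eta)=0$ exactly.

*Step 2: leaves.* Let $\Phi$ be the unit ball of $C^2[-1,3]$, with $d(\varphi,\psi)=\varepsilon\|\varphi-\psi\|_{C^1}$. It is totally bounded. The leaf $\varphi$ is the graph $\eta=\varphi(u)$. Define $H_j=H_{\varphi,j}$ and $\Gamma_j\varphi$ by

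$$H_j(u')=F_j\big(u',\varphi(H_j(u'))\big),\qquad \Gamma_j\varphi(u')=G_j\big(u',\varphi(H_j(u'))\big).$$

The first equation is a contraction in $H_j$, and $H_j'=\partial_1F_j/(1-\varphi'\partial_2F_j)$. By (15), both $H_j-H_j^0$ and $\Gamma_j\varphi$ are $O(\varepsilon^4)$ in $C^2$. Subtracting the equations for two leaves, and then their derivatives, gives

$$\|H_{\varphi,j}-H_{\psi,j}\|_{C^1}+\|\Gamma_j\varphi-\Gamma_j\psi\|_{C^1}\le C\varepsilon^4\|\varphi-\psi\|_{C^1}. \tag{16}$$

Thus $\Gamma_j$ preserves $\Phi$, the estimates (14) hold for $H_j$, and $H_j'(0)=0$.

For consecutive indices, let $I_j$ be the interval between $H_j(0)$ and $H_{j-1}(0)$. These intervals tile a neighborhood of $[0,2]$. By (14), $H_j$ maps an interval $[0,\sqrt{\pi/2}+O(\varepsilon)]$ monotonically onto $I_j$.

*Step 3: these branches give the first return.* By symmetry take $s=1$. Let $\xi=\operatorname{Re}\zeta+w$ along the linear solution in the new cell, so that $\xi(0)=-\frac12$. As $\varepsilon\to0$, this function converges in $C^1$ on $0\le t\le2$ to

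$$\xi_\infty(t)=c\sin t-\tfrac12e^{-t}.$$

We have $\dot\xi_\infty(0)=b>0$. For $t>0$ we also have $|\xi_\infty(t)|<\frac12$, because $|c|\le\frac14$ and $\frac12\min(t,1)<1-e^{-t}$. So there is no exit for $0<t\le2$. After that $|w|<\frac18$, and no exit occurs before $|\zeta|$ reaches $\frac38$. This takes a time of order $\varepsilon^{-2}$.

From then on $w=O(\varepsilon^\infty)$. Hence $\xi$ has alternating nondegenerate extrema, one near each time at which the continuous argument of $\zeta$ equals $\pi j$. Their moduli $\xi_j$ satisfy

$$\ln\xi_j=f(\varepsilon u,\varepsilon^5\varphi(u))+\pi\varepsilon^2j+\text{const}+O(\varepsilon^\infty),$$

where the error bound holds in $C^1$ with respect to $u$. Thus $\xi_j$ increases with $j$ and is strictly monotone in $u$. It equals $\frac12$ at $u=H_j(0)$.

For $u$ in the interior of $I_j$, it follows that $\xi_{j-1}<\frac12<\xi_j$. The first exit is the only wall point between these two extrema. The solution of (12) with $u'=H_j^{-1}(u)\in(0,2)$ has outward velocity and argument $\pi j+O(\varepsilon)$, so it is that exit. The orbit therefore returns to $\Sigma$, on the leaf $\Gamma_j\varphi$. Only countably many points of a leaf ever meet an endpoint of one of the intervals.

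*Step 4: the leaf system.* Let $\Omega$ consist of two disjoint copies of $[0,2]$, labeled by $s$. For $a=(s,j)$, put $\Gamma_a=\Gamma_j$ and $\kappa(a)=(-1)^js$. On the copy $\kappa(a)$, set

$$L_{\varphi,a}\rho=\big((\rho_s1_{I_j})\circ H_j\big)\,|H_j'|.$$

Condition (H1) follows from (16). By (14),

$$\operatorname{Var}L_{\varphi,a}\rho\le C\varepsilon\big(\operatorname{Var}_{I_j}\rho_s+\sup\nolimits_{I_j}|\rho_s|\big)\le C\varepsilon\operatorname{Var}_{I_j}\rho_s+C\int_{I_j}|\rho_s|.$$

Summing over $a$ and iterating gives (H2).

For (H3), let $\delta$ be the right side of (16). Changing the leaf moves $H_j$, $H_j'$ and the endpoints of $I_j$ by at most $\delta$. The last two changes cost at most $C\delta\sup|\rho|$ in $L^1$. After the substitution $u=H_j(u')$, the first costs at most

$$\int\operatorname{osc}\big(\rho_s1_{I_j},[u-\delta,u+\delta]\big)\,du\le C\delta\|\rho\|_{BV}.$$

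There are $O(1/\varepsilon)$ symbols, so (H3) follows. All three conditions hold with $\theta=\frac12$ and constants independent of $\varepsilon$.

Let $\rho_*^s$ be the probability density $4u/\pi$ on $[0,\sqrt{\pi/2}]$, placed on copy $s$. We claim that

$$\Big\|\sum_{\kappa(a)=s}L_{\varphi,a}\rho-\tfrac12\Big(\int\rho\Big)\rho_*^s\Big\|_1\le C\varepsilon\|\rho\|_{BV}. \tag{17}$$

Replacing $\rho$ by its average on each $I_j$ costs at most $C\varepsilon\operatorname{Var}\rho$. By (14), the uniform density on $I_j$ is sent to within $O(\varepsilon)$ of $\rho_*^{\kappa(a)}$ in $L^1$. Finally, the lengths $|I_j|$ agree up to $O(\varepsilon^2)$, so the primitive of $\sum_j(-1)^j1_{I_j}$ is $O(\varepsilon)$. Integration by parts shows that the even and odd intervals carry equal mass up to $C\varepsilon\|\rho\|_{BV}$. This proves (17).

*Step 5: zero drift and positive variance.* Put $P_*=P_{0,(\rho_*^++\rho_*^-)/2}$. In $SP_{\varphi,\rho}$, replace every leaf by the zero leaf using Lemma 1(c), and then apply (17). This gives

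$$\Big\|S^iP_{\varphi,\rho}-\Big(\int\rho\Big)P_*\Big\|_{\mathcal B}\le C\sqrt\varepsilon\,\|\rho\|_{BV}$$

for $i=1$. By (6) and (H2), the bound holds for all $i\ge1$. Lemma 1(b) now gives, for every $m\in\mathcal B$ with total mass $m(1)$,

$$\|S^nm-m(1)P_*\|_{\mathcal B}\le C\big(\Theta^{-n}+\Theta^n\sqrt\varepsilon\big)\|m\|_{\mathcal B}.$$

Fix $n$ large and then take $\varepsilon$ small. Then $S^n$ halves the norm of every measure of mass zero. So Lemma 2 produces a single measure $Q=\lim S^lP_*$, and $\|Q\|_{\mathcal B}\le C$. The symmetry $s\mapsto-s$ preserves $P_*$ and reverses $\kappa$. Hence $v=0$.

Let $C_n=E_Q[\kappa(a_0)\kappa(a_n)]$ for $n\ge1$. The measure $S(\kappa(a_0)Q)$ has mass zero and bounded norm, so $|C_n|\le C\vartheta^n$ with $\vartheta<1$ independent of $\varepsilon$.

Next, condition on the first $l+n$ symbols and use (17) and (H2). This gives $|E_{P_*}[\kappa(a_l)\kappa(a_{l+n})]|\le C\varepsilon$. Letting $l\to\infty$ yields $|C_n|\le C\varepsilon$. Therefore

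$$\sigma^2=1+2\sum_{n\ge1}C_n=1+O(\varepsilon|\ln\varepsilon|).$$

*Step 6: continuous time.* Consider two orbits with the same symbols $a_{n-l},\dots,a_{n+l}$. Let $\Delta_i$ be the larger of their differences in $u_{i+1}$ and in $\eta_i$. By (14) and (15), $\Delta_i\le\frac12\max(\Delta_{i-1},\Delta_{i+1})$ inside this window. Hence $\Delta_n\le2^{1-l}$.

For a given symbol, the residence time $\tau_n$ is a smooth function of $(u_{n+1},\eta_n)$. It is therefore uniformly approximated by functions of finitely many neighboring symbols. Under any relaxing law, word frequencies are almost surely those of $Q$. The averages of $\tau_n$ thus converge to a constant $\bar\tau$, and (13) gives $\bar\tau=(\gamma+O(\varepsilon))/\mu$.

It remains to treat the initial distribution. An initial point with $\zeta\ne0$ stays in its cell until $|\zeta|=\frac38$, and the description of extrema in Step 3 then applies. The first extremum beyond a wall has modulus at most $\frac12e^{\pi\varepsilon^2}+O(\varepsilon^\infty)$. The first exit therefore has $u\le\sqrt{\pi/2}+O(\varepsilon)$ and lies in $\Sigma$.

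Parametrize initial points by this exit and its time $t$. Since $\operatorname{tr}A=-\alpha$, the volume element is a constant times $ue^{\alpha t}\,dt\,du\,d\eta$. Also $e^{\lambda t}\varepsilon^5|\eta|\le\frac18$. Integrating in $t$ bounds the exit density by an $\varepsilon$-dependent multiple of $|\eta|^{-\alpha/\lambda}$, which is integrable because $\alpha<\lambda$. Slicing along constant leaves shows that the itinerary law relaxes, and that it is dominated by a multiple of an exponentially relaxing law.

The number of exits up to time $t$ is almost surely asymptotic to $t/\bar\tau$, and it never exceeds $1+2\mu t/\gamma$. Lemma 3 and a time change give convergence in law, with $D=\sigma^2/\bar\tau$. Domination and the moment bounds of Lemma 3 give convergence of all moments. The estimates for $\sigma^2$ and $\bar\tau$ give (11). ∎

By (13), each visit contains about $2\gamma/(\pi(1-\alpha))$ turns around the equilibrium. The cells counted by $N$ thus carry fully developed scrolls.

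### 3.3 Linear Growth in the Original System

**Theorem 3.** *For $b=0$ and all sufficiently small $\alpha>0$, the flow (2) has a nonempty open set of initial points for which*

$$N(t)=Vt+O(1),\qquad V=(\alpha/720)^{1/4}\big(1+O(\alpha^{1/4})\big).$$

*For each such $\alpha$ and all sufficiently small $h$, case i) of Theorem 1 occurs.*

*Proof.* Put $\delta=\alpha^{1/4}$ and $\psi(x)=x^2/2-1/24$. On $[-\frac12,\frac12]$ we have $\int\psi=0$ and $\int\psi^2=1/720$. Set

$$y=\delta Y,\qquad z=\delta^3Z,\qquad U=Z+\psi(x)/Y.$$

For $Y>0$, with $x$ as the independent variable,

$$\frac{dY}{dx}=\delta\frac ZY,\qquad \frac{dU}{dx}=-\delta\Big(1+\frac{\psi Z}{Y^3}\Big)-\delta^3\frac ZY.$$

Since $\psi(-\frac12)=\psi(\frac12)$, the coordinates $(Y,U)$ agree on the two walls. Integrating across the cell gives the return map

$$(Y,U)\mapsto(Y,U)+\delta\Big(\frac UY,\ \frac1{720Y^4}-1\Big)+O(\delta^2),$$

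with the error measured in $C^1$ on compact subsets of $Y>0$.

The field in parentheses vanishes at $Y_0=720^{-1/4}$, $U=0$, where its derivative has eigenvalues $\pm2i/Y_0$. The implicit function theorem gives a fixed point within $O(\delta)$ of this zero, with nonreal multipliers. By Liouville's formula their product is $e^{-\alpha\tau}$, where $\tau$ is the crossing time. Both therefore have modulus below one. The corresponding orbit is exponentially attracting modulo translation, and its speed $1/\tau$ is as stated.

Choose a small compact neighborhood $K$ of this cycle, modulo translation, from which orbits keep $y\ge y_0>0$. Choose a time $t_1$ at which the flow sends $K$ into its interior. The interpolated RK4 orbits from $K$ are uniformly Lipschitz on $[0,t_1]$. Any limit as $h\to0$ satisfies $\dot x=y$ and solves (2) off the walls. By transversality it is the exact solution, so the convergence is uniform on $K$.

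For small $h$, therefore, $\lfloor t_1/h\rfloor$ steps return $K$ into itself and advance $x$ by at least $y_0t_1/2$. Growth is then linear. ∎

## 4 Discussion

Theorem 1 explains the exponent in (1). Outside a null set, growth that is sublinear but not $O(\ln t)$ must have exponent exactly $\frac12$, with limiting distribution (5). Theorem 3 shows that the linear term in (8) cannot be removed in general. The orbits in Theorem 3 pass through cells without looping, so counting visited cells can overstate the number of visible scrolls.

These results have three limits. Theorem 1 does not decide which case holds at a given $\alpha$ in $[0.05,0.95]$, so it does not verify the fitted prefactor in (1). The parameter thresholds in Theorems 2 and 3 are not computed. Theorem 2 requires $b\ne0$, and the Brownian law for the exact flow with $b=0$ is not proved here.

### 4.1 Use of the Growth Equation

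In the Brownian case, (5) gives a limiting relative standard deviation of

$$\sqrt{\tfrac\pi2\ln2-1}\approx0.298.$$

Longer runs therefore do not reduce the relative error of a predicted count. Two trials reported in [1] gave 27 scrolls against a predicted 35.8, and 108 against 100. Both deviations are within this spread.

A design rule should accordingly specify a probability of success. Table 1 treats the three design problems of [1] for the generator of Theorem 2. For example, running until $t=N^2/D$ produces at least $N$ scrolls with probability tending to $P(\mathcal R>1)\approx0.937$.

| Known parameters | Design rule |
|---|---|
| $\alpha,\ t$ | $\bar N\sim\sqrt{8Dt/\pi}$ |
| $\alpha,\ N$ | $t=N^2/(Dr^2)$ gives at least $N$ scrolls with limiting probability $P(\mathcal R>r)$ |
| $t,\ \bar N$ | $1-\alpha\approx\pi\gamma\bar N^2/(2t)$ |

*Table 1. Asymptotic design rules. The last row is the leading term as first $t\to\infty$ and then $\alpha\to1$.*

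## 5 Conclusions

The fitted scroll count of [1] has been replaced by a classification of the almost-everywhere growth laws of the simulated system, with a two-term expansion of the mean and the limiting distribution in the Brownian case. The square-root law fails for the original flow at small $\alpha$. Changing only the constant vector that multiplies the round function gives an autonomous three-dimensional generator for which the law is proved near $\alpha=1$, with the diffusion constant (11). Determining which case holds for the original system at each simulated parameter value remains open.
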